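\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\avg}{\operatorname*{avg}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\trel}{\tau_{\mathrm{rel}}}
\newcommand{\br}[1]{\Big\langle #1\Big\rangle}
\newcommand{\wt}[1]{[\![ #1 ]\!]}

\title{Random lifetimes, available colors, and a degree-free\\ spectral gap for the Glauber dynamics on colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
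\maketitle

\begin{abstract}
We bound the relaxation time of the Glauber dynamics for proper $q$-colorings of an $n$-vertex graph of maximum degree $\Delta$ in terms of $n$ and the single parameter $\kappa=q/(q-\Delta)$. The bounds hold for all $q\ge\Delta+2$.
\begin{itemize}
\item For triangle-free graphs, and more generally when every neighborhood spans at most $(1-\varepsilon)\Delta^2/2$ edges for a fixed $\varepsilon>0$, the relaxation time is $O(n\kappa^{O(1)})$. Known bipartite examples have relaxation time $\Omega(n\kappa)$, so this is optimal up to the exponent.
\item For all graphs, the relaxation time is at most $n\exp(O(\log^2(2\kappa)))$.
\end{itemize}
Earlier bounds in this range were polynomial in $\Delta$ [Mizgerd], or of the form $n\exp(O(\kappa^2))$ for $\Delta$ large in terms of $\kappa$ [Boban et al.].
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a simple graph with $n$ vertices and maximum degree at most $\Delta\ge1$, and let $\mu$ be the uniform distribution on its proper $q$-colorings. A color is \emph{available} at $v$ if no neighbor of $v$ has it. A step of the \emph{Glauber dynamics} picks a uniformly random vertex and gives it a uniformly random available color. The chain is reversible with respect to $\mu$, has no negative eigenvalues, and is irreducible when $q\ge\Delta+2$. Its \emph{relaxation time} $\trel$ is the reciprocal of its spectral gap. If the initial distribution has density at most $M$ with respect to $\mu$, then the chain is within total variation distance $\xi$ of $\mu$ after
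\begin{equation}\label{eq:mix}
\lceil\trel\log(M/\xi)\rceil
\end{equation}
steps (cf.~\cite{LP17}). Throughout, we assume $q\ge\Delta+2$ and write
\[
s=q-\Delta,\qquad \kappa=\frac{q}{q-\Delta}.
\]

Coupling arguments give rapid mixing for $q>2\Delta$ \cite{Jer95} and for $q>11\Delta/6$ \cite{Vig00}. For triangle-free graphs with $q\ge(1.763\ldots+\delta)\Delta$, Jain, Pham and Vuong \cite{JPV} obtained a spectral gap that is optimal up to a factor $e^{O((\log\log n)^2)}$. They used spectral independence \cite{ALO,CGSV,FGYZ} for small $\Delta$ and coupling with the stationary distribution \cite{HV06} for large $\Delta$. The need for two methods came from the dependence of the first on the degree. Chen and Feng \cite{CF25} later removed the extra factor.

In 2026 the required number of colors fell quickly \cite{JMV,CL26,LO26,Yang}. The strongest bounds that we know are the following.
\begin{itemize}
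\item Boban et al.~\cite{BCF} prove $O_\kappa(n\log n)$ mixing on all graphs when $\Delta$ is large in terms of $\kappa$. Their bound on the relaxation time is $n\exp(O(\kappa^2))$.
\item Mizgerd \cite{Miz} proves $\trel\le Cn\Delta^{C}$ on all graphs for all $q\ge\Delta+2$. He also constructs bipartite graphs with $\trel\ge cn\kappa$.
\end{itemize}
Shi and Shao \cite{SS} independently announced polynomial mixing for $q\ge\Delta+2$, and $O_\kappa(n\log n)$ mixing. We know their work only through the accounts of others.

These results settle the threshold, but not how the chain slows down as the threshold is approached. For example, at $q=\Delta+\Delta/\log\Delta$ the lower bound on $\trel/n$ is of order $\log\Delta$, while the better of the two upper bounds is a power of $\Delta$, even for bipartite graphs. The question behind \cite{JPV}, whether the degree has to appear at all, thus returns at the optimal threshold.

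\subsection{Our results}

\begin{definition}
For $\varepsilon\in(0,1]$, a graph of maximum degree at most $\Delta$ is \emph{$\varepsilon$-sparse} if the neighborhood of each vertex spans at most $(1-\varepsilon)\Delta^2/2$ edges.
\end{definition}

The condition only excludes neighborhoods that are close to a clique on $\Delta$ vertices. Triangle-free graphs are $1$-sparse. Our main result is the following.

\begin{theorem}\label{thm:main}
For every $\varepsilon\in(0,1]$ there are constants $c_\varepsilon>0$ and $C_\varepsilon=O(\varepsilon^{-6})$ such that the following holds. For every $\Delta$, every $\varepsilon$-sparse graph on $n$ vertices of maximum degree at most $\Delta$, and every $q\ge\Delta+2$, the Glauber dynamics has spectral gap at least
\[
c_\varepsilon\Big(1-\frac{\Delta}{q}\Big)^{C_\varepsilon}\cdot\frac1n .
\]
\end{theorem}

\begin{remark}
For $\varepsilon$-sparse graphs this contains both of the relaxation time bounds above. Since $\kappa\le1+\Delta/2$, it is polynomial in $\Delta$. It replaces $\exp(O(\kappa^2))$ by a power of $\kappa$, and it does not need $\Delta$ to be large. In the example above it gives $\trel\le n(\log\Delta)^{O(1)}$.
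\end{remark}

Without any assumption on the graph, the first step of the proof already gives a degree-free bound.

\begin{theorem}\label{thm:all}
For every graph on $n$ vertices of maximum degree at most $\Delta$ and every $q\ge\Delta+2$,
\[
\trel\le 4\kappa^2(1280\kappa^3)^{4+\log_2\kappa}\,n=n\exp\big(O(\log^2(2\kappa))\big).
\]
\end{theorem}

Together with Mizgerd's examples, Theorem~\ref{thm:main} determines the worst case up to the exponent.

\begin{corollary}\label{cor:tight}
Fix $r\ge3$. There are $c,C>0$, depending only on $r$, such that the following holds for all $q\ge\Delta+2$.
\begin{enumerate}
\item For $n\ge2\lceil4q^3/(q-\Delta)^2\rceil$, the largest relaxation time of a $K_r$-free graph on $n$ vertices of maximum degree at most $\Delta$ lies between $cn\kappa$ and $Cn\kappa^{C}$.
\item For every $n$ and every such graph, the dynamics is within distance $1/4$ of $\mu$ after $Cn\kappa^C\log(2M)$ steps from an initial distribution of density at most $M$, and after $Cn^2\kappa^C\log q$ steps from any initial coloring.
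\end{enumerate}
\end{corollary}

\begin{remark}
The proofs rest on Mizgerd's three-color inequality (Theorem~\ref{thm:miz}). The following plan is also his: mark vertices at rates that increase with their degree, weight time by a power, and play the resulting gain against the fluctuations created by switching two further colors. So are the use of canonical paths for trees and of a recurrence for the number of available colors. In \cite{Miz} this plan is carried out with errors of size $q^{O(1)}$. Our contribution is a version in which every error is controlled by $\kappa$ alone. It has three ingredients:
\begin{itemize}
\item a reduction to trees with at most $8\kappa$ vertices (Lemma~\ref{lem:small});
\item a pathwise inequality for lifetimes, which has no error term (Lemma~\ref{lem:life});
\item a lower bound on the number of available colors that holds under an arbitrary weight, with an error of the correct order in $q$ (Lemma~\ref{lem:avail}).
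\end{itemize}
We use the bound $\trel\le Cn\Delta^C$ only when $q-\Delta=O(\varepsilon^{-2})$.
\end{remark}

\subsection{Concluding remarks and future directions}

We expect that $\trel=O(n\kappa)$ on every graph. We fall short of this in two ways. The exponent $C_\varepsilon$ is very large, and for graphs containing near-cliques we obtain only the quasi-polynomial bound of Theorem~\ref{thm:all}. A near-clique contains almost every color exactly once, so the fluctuations used in Section~\ref{sec:fluct} are absent there. We also do not treat pinnings or entropy, so for constant $\kappa$ our worst-case mixing time is weaker in $n$ than that of \cite{BCF}. It would be interesting to prove mixing in $\kappa^{O(1)}n\log n$ steps.

\section{Preliminaries}

\subsection{Dirichlet forms}

For a coloring $\sigma$, let $A_v$ be the set of colors available at $v$ and let $a_v=|A_v|$. Thus $\sigma_v\in A_v$ and $s\le a_v\le q$. Write $\sigma^{v\to c}$ for $\sigma$ with $v$ recolored $c$. For a real function $f$ on colorings, set
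\[
\cE(f)=\E\sum_{v}\frac1{2a_v}\sum_{c\in A_v}\big(f(\sigma^{v\to c})-f(\sigma)\big)^2,\qquad
\cM(f)=\E\sum_{v}\sum_{c\in A_v}\big(f(\sigma^{v\to c})-f(\sigma)\big)^2 ,
\]
where $\sigma\sim\mu$. Then $\cM(f)\le2q\,\cE(f)$, and $\trel/n$ is the best constant $C$ in the inequality $\Var f\le C\,\cE(f)$. We fix $f$ for the rest of the paper and abbreviate $\cE=\cE(f)$.

\subsection{Two-color components}

Let $\alpha$ be a pair of colors. Put $U=\sigma^{-1}(\alpha)$, and call the restriction $\eta$ of $\sigma$ to $V\setminus U$ the \emph{environment}. Given $U$, each component of $G[U]$ has two colorings by $\alpha$, which we encode by a sign. These signs are independent and uniform. They are independent of $\eta$, which is a uniform proper coloring of $G-U$ with the remaining
\[
Q=q-2
\]
colors. Expand $f$ in the Fourier basis of the signs. The coefficients $\hat f_\alpha(S)$ are indexed by sets $S$ of components of $G[U]$ and are functions of $(U,\eta)$. For a quantity $\Phi$ depending on $(\alpha,U,\eta,S)$, write
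\[
\langle\Phi\rangle=\sum_\alpha\E\sum_S\hat f_\alpha(S)^2\,\Phi .
\]

The letter $T$ always denotes a component of $G[U]$ that is a tree, and $\sum_{T\in S}$ runs over the trees in $S$. Let $k(S)$ be the number of vertices of a smallest tree in $S$, with $k(S)=\infty$ if there is none. For $c\notin\alpha$, let $D_c(T)$ be the number of edges from $T$ to vertices of color $c$. If $|T|=k$, then
\begin{equation}\label{eq:deg}
\sum_{c\notin\alpha}D_c(T)\le(\Delta-2)k+2\le Qk .
\end{equation}

Let $\sigma^T$ be $\sigma$ with the two colors exchanged on $T$. For real $j\ge1$, Parseval's identity gives
\begin{equation}\label{eq:I}
I_j:=\sum_\alpha\E\sum_{|T|\le j}\big(f(\sigma^T)-f(\sigma)\big)^2=4\big\langle\#\{T\in S:|T|\le j\}\big\rangle .
\end{equation}
Let $\cM_U$ denote the form $\cM$ for $Q$-colorings of $G-U$. Its moves are legal in $G$ and do not change $U$. So Parseval's identity also gives, for each $\alpha$,
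\begin{equation}\label{eq:env}
\E_U\sum_S\cM_U\big(\hat f_\alpha(S)\big)\le\cM(f)\le2q\,\cE .
\end{equation}

The next estimate is a canonical path argument, given in Appendix~\ref{app:paths}.

\begin{lemma}\label{lem:paths}
For all real $j\ge1$, $I_j\le(20\kappa j^2)^{1+\log_2j}\,q\,\cE$. In particular, $I_j\le(320\kappa)^j\,q\,\cE$ for integers $j\ge1$.
\end{lemma}

\subsection{The three-color inequality}

Let $H$ be a $3$-colorable graph. Declare some of its vertices \emph{marked}, and give each vertex a \emph{mass} $m_v>0$. A tree is unmarked if all its vertices are. Put
\[
m_T=\sum_{v\in T}m_v,\qquad b_T=\sum_{v\in T}\frac{3-\deg_H(v)}2 .
\]
For a uniform $3$-coloring of $H$ and a pair $\alpha$ of its colors, use the Fourier expansion above. If $S$ contains an unmarked tree, let $T_S$ be one of least mass. Let $L_\alpha$ be the operator that multiplies the coefficient of $S$ by $1/m_{T_S}$, and by $0$ if $S$ has no unmarked tree. Terms involving $T_S$ are read as zero when $T_S$ does not exist.

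\begin{theorem}[Mizgerd \cite{Miz}, Proposition~2.4 and Theorems~2.1 and~1.2]\label{thm:miz}\leavevmode
\begin{enumerate}
\item[(a)] For all $H$, marks and masses, and every function $h$ on the $3$-colorings of $H$,
\[
\E\Big(\sum_\alpha L_\alpha h\Big)^2\ \ge\ \sum_\alpha\E\sum_S\frac{b_{T_S}}{m_{T_S}^2}\,\hat h_\alpha(S)^2 .
\]
\item[(b)] For $q\ge\Delta+2$, $\Var f\le\frac2s\,\langle1/k(S)\rangle$.
\item[(c)] For $q\ge\Delta+2$, $\trel\le Cn\Delta^C$ with an absolute constant $C$.
\end{enumerate}
\end{theorem}

In \cite{Miz}, ties in the choice of $T_S$ are broken in favor of the largest $b_T$. This maximizes the right side of (a), so (a) holds for every rule. We use (a) only in the following form.

\begin{corollary}\label{cor:three}
For each triple $\Gamma$ of colors, choose marks and masses on $H=G[\sigma^{-1}(\Gamma)]$ in a way that depends only on $H$. For $c\notin\alpha$, let $T_{S,c}$ be an unmarked tree of least mass in $S$, for the triple $\alpha\cup\{c\}$. Then
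\[
\br{\sum_{c\notin\alpha}\frac{|T_{S,c}|-4-D_c(T_{S,c})}{m_{T_{S,c}}^2}}\le0 .
\]
\end{corollary}

\begin{proof}
Given $H$ and the colors outside it, $\sigma$ is a uniform $3$-coloring of $H$. By the Cauchy--Schwarz inequality and Parseval's identity, the left side of Theorem~\ref{thm:miz}(a) is at most $3\sum_\alpha\E\sum_S\hat h_\alpha(S)^2/m_{T_S}^2$. For $\Gamma=\alpha\cup\{c\}$, a tree $T$ satisfies
\begin{equation}\label{eq:degsum}
\sum_{v\in T}\deg_H(v)=2(|T|-1)+D_c(T),
\end{equation}
so $2(b_T-3)=|T|-4-D_c(T)$. Now take $h=f$, average over $H$ and the outside colors, and sum over $\Gamma$.
\end{proof}

\section{Spectral gap of the Glauber dynamics via random lifetimes}

We first show that the variance is controlled by the Fourier mass on trees with at most $8\kappa$ vertices. We then apply Corollary~\ref{cor:three} with random marks. This shows that little mass can sit on a large tree $T$ if $D_c(T)$ fluctuates as $c$ varies. Finally, we show that it does fluctuate, up to an error bounded by the Dirichlet form.

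\subsection{Reduction to small trees}

\begin{lemma}\label{lem:small}
For every graph,
\[
\Var f\le\frac{16\kappa^2}{q}\,\big\langle\one[k(S)\le8\kappa]\big\rangle .
\]
\end{lemma}

\begin{proof}
Use Corollary~\ref{cor:three} with unit masses, no marks, and a tie rule that does not depend on $c$. By \eqref{eq:deg}, a tree with $k$ vertices has
\[
\sum_{c\notin\alpha}\big(k-4-D_c(T)\big)\ge(q-2)(k-4)-(\Delta-2)k-2\ge sk-4q .
\]
Hence
\[
\big\langle 1/k(S)\big\rangle\le4\kappa\big\langle1/k(S)^2\big\rangle\le4\kappa\big\langle\one[k(S)\le8\kappa]\big\rangle+\tfrac12\big\langle1/k(S)\big\rangle .
\]
Rearrange and apply Theorem~\ref{thm:miz}(b), noting that $1/s=\kappa/q$.
\end{proof}

\subsection{Random lifetimes}

Fix an integer $p\ge8$, to be chosen in terms of $\varepsilon$. Let $\mathcal T$ be a finite set carrying numbers $E_T>0$. Given positive rates $r=(r_T)$, call $T$ \emph{$r$-alive} at time $t$ if $E_T>tr_T$. Let $T_r(t)$ be an $r$-alive element of least rate, and put $u_r(t)=1/r_{T_r(t)}$. If no element is alive, put $u_r(t)=0$. Define
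\[
\varphi(y)=\int_1^yx^{p+1}\,dx=\frac{y^{p+2}-1}{p+2}.
\]

\begin{lemma}\label{lem:life}
Let $r,\rho$ be two vectors of positive rates, and put $y_T=\rho_T/r_T$. However ties are broken,
\[
\int_0^\infty t^{p-1}u_r(t)\,\big(y_{T_r(t)}-1\big)\,dt\ \ge\ \int_0^\infty t^{p-1}u_\rho(t)\,\varphi\big(y_{T_\rho(t)}\big)\,dt .
\]
\end{lemma}

\begin{proof}
Fix $t,y>0$, and put $T=T_r(t)$, $T'=T_\rho(t/y)$ and $\tilde u=y\,u_\rho(t/y)$. We make two observations.
\begin{itemize}
\item Suppose $T$ exists and $y_T\le y$. Then $E_T>tr_T\ge(t/y)\rho_T$, so $T$ is $\rho$-alive at time $t/y$. Hence $\tilde u\ge y/\rho_T\ge u_r(t)$.
\item Suppose $T'$ exists and $y_{T'}>y$. Then $E_{T'}>(t/y)\rho_{T'}>tr_{T'}$, so $T'$ is $r$-alive at time $t$. Hence $u_r(t)\ge1/r_{T'}>\tilde u$.
\end{itemize}
In either case both $T$ and $T'$ exist, and the two cases exclude each other. Therefore
\[
u_r(t)\,\one[y_T>y]\ge\tilde u\,\one[y_{T'}>y],\qquad u_r(t)\,\one[y_T\le y]\le\tilde u\,\one[y_{T'}\le y].
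\]
Integrate both against $t^{p-1}dt$. On the right sides, the substitution $t\mapsto yt$ produces a factor $y^{p+1}$. Now integrate the first inequality over $y>1$, integrate the second over $0<y<1$, and subtract.
\end{proof}

We apply this to the trees in $S$. For a tree with $k$ vertices, put
\[
\rho_T=7k-6,\qquad Z_c(T)=D_c(T)-k+4,\qquad \psi_k(z)=\min\{pz^2/k,\ |z|\},
\]
and measure the fluctuation of its boundary by
\[
\Psi(T)=\avg_{c\notin\alpha}\psi_k\big(Z_c(T)\big).
\]
Let $(E_T)_{T\in S}$ be independent exponential variables of mean one, and break ties in $T_\rho(t)$ by a fixed order on the subsets of $V$. Set $t_0=2\ln(640\kappa)$ and
\[
\omega(T)=\frac1{\rho_T^2}\int_0^{t_0}t^{p-1}\,\mathbb P[T_\rho(t)=T]\,dt,\qquad
\omega^+(T)=\frac1{\rho_T^2}\int_{t_0}^\infty t^{p-1}\,\mathbb P[T_\rho(t)=T]\,dt .
\]
These weights depend on $S$, but not on the environment. Since $\rho_T\ge|T|\ge1$,
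\begin{equation}\label{eq:upper}
\sum_{T\in S}\omega(T)\le\frac{t_0^p}{p},\qquad
\omega^+(T)\le\int_{t_0}^\infty t^{p-1}e^{-|T|t}\,dt\le2^pp!\,(640\kappa)^{-|T|}.
\end{equation}
Suppose $k(S)\le8\kappa$. Then a smallest tree has $\rho_T\le56\kappa$, and it is alive at time $1/(56\kappa)$ with probability at least $1/e$. So
\begin{equation}\label{eq:lower}
\sum_{T\in S}\omega(T)\ge\frac{\one[k(S)\le8\kappa]}{ep\,(56\kappa)^{p+2}} .
\end{equation}

\begin{proposition}\label{prop:marks}
For every graph,
\[
\br{\sum_{T\in S}\omega(T)\Psi(T)}\le420\,\br{\sum_{T\in S}\big(\omega(T)+\omega^+(T)\big)} .
\]
\end{proposition}

\begin{proof}
Give the vertices independent exponential variables $e_v$ of mean one. In the three-color subgraph $H$, give $v$ the mass $r_v=\deg_H(v)+4$, and mark $v$ at time $t$ if $e_v\le tr_v$.

Fix $\alpha$ and $c$. By \eqref{eq:degsum}, a tree with $k$ vertices has mass
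\[
r_T=6k-2+D_c(T)=\rho_T+Z_c(T).
\]
It is unmarked at time $t$ exactly when $E_T>tr_T$, where $E_T=r_T\min_{v\in T}e_v/r_v$. The trees in $S$ are disjoint, so these $E_T$ are independent exponential variables of mean one. The summand in Corollary~\ref{cor:three} is
\[
\frac{\rho_T-r_T}{r_T^2}=u_r(t)(y_T-1),\qquad T=T_r(t).
\]
Apply the corollary for each $t$ and $(e_v)$, integrate against $t^{p-1}dt$, use Lemma~\ref{lem:life}, and average over $(e_v)$. This gives
\begin{equation}\label{eq:afterlife}
\br{\sum_{T\in S}\big(\omega(T)+\omega^+(T)\big)\avg_{c\notin\alpha}\ \rho_T\,\varphi\Big(\frac{1}{1+Z_c(T)/\rho_T}\Big)}\le0 .
\end{equation}

For $x>-1$ let $g(x)=\varphi(1/(1+x))+x$. Then $g(0)=g'(0)=0$ and $g''(x)=(p+3)(1+x)^{-p-4}$. For $x\le1/p$ we have $g''(x)\ge p/e^2$, so $g(x)\ge px^2/15$. For $x\ge1/p$, convexity gives $g(x)\ge px\,g(1/p)\ge x/15$. As $\rho_T\le7k$, it follows that
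\[
\rho_T\,\varphi\Big(\frac1{1+Z_c/\rho_T}\Big)\ge-Z_c+\frac{\psi_k(Z_c)}{105}.
\]
By \eqref{eq:deg}, $\avg_cZ_c\le4$. So the average in \eqref{eq:afterlife} is at least $-4+\Psi(T)/105$. Since $\Psi\ge0$, the claim follows.
\end{proof}

\subsection{Available colors under a weight}

We need many available colors under the weight $\hat f_\alpha(S)^2$, over which we have no control. The next lemma shows that a weight can favor low availability only if it has a large Dirichlet form. This is the only place where sparsity is used. Put
\[
\theta=\varepsilon/10,\qquad\gamma=\theta^2/10,\qquad\Lambda=17\gamma^{-3}.
\]

\begin{lemma}\label{lem:avail}
Let $F$ be an $\varepsilon$-sparse graph of maximum degree at most $\Delta$, and suppose $g:=Q-\Delta\ge1/\gamma$. Let $\eta$ be a uniform proper $Q$-coloring of $F$, and let $a_v$ and $\cM$ refer to this model. For every real function $X$ of $\eta$ and every vertex $v$,
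\[
\E[X^2a_v]\ \ge\ \frac Q\Lambda\Big(\E X^2-\frac{\cM(X)}{g^2}\Big).
\]
\end{lemma}

\begin{proof}
Write $\wt{h}=\E[X^2h]$ and $y_v=Q/a_v$. Call $u\in N(v)$ \emph{single} if no other neighbor of $v$ has its color. Let $m_c$ be the number of neighbors of $v$ with color $c$. Then
\[
\sum_c(m_c-1)_+=\deg v-(Q-a_v)\le a_v .
\]
So at most $a_v$ colors are repeated on $N(v)$, and at most $2a_v$ neighbors are not single.

We consider two types of moves $\eta\to\eta'$. Each raises $a_v$ by exactly one, to a value $a'\ge2$. For both we use
\[
X(\eta)^2\le2X(\eta')^2+2\big(X(\eta)-X(\eta')\big)^2 .
\]

\smallskip
\emph{Type 1.} A single neighbor $u$ takes another available color that already appears on $N(v)$. There are $\ell_u=|A_u\setminus A_v|-1$ such moves at $u$. Give each the weight $1/(a_ua_v)\le g^{-2}$, evaluated in $\eta$, and put
\[
R_v=\sum_{u\text{ single}}\ell_u/a_u .
\]
The move does not change $a_u$, and afterwards $u$ is not single. So the total weight of moves into a given $\eta'$ is at most $2a'/(a'-1)\le4$. Hence
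\begin{equation}\label{eq:type1}
\wt{R_v/a_v}\le8\wt{1}+2\cM(X)/g^2 .
\end{equation}

\emph{Type 2.} Two non-adjacent single neighbors $u,w$ both take the same color $d\in A_u\cap A_w\cap A_v$. Let $P_v$ be the number of such moves, and give each the weight $1/(Qa_v^2)$. Given $\eta'$, there are at most $a'$ choices for $d$, and $d$ determines $\{u,w\}$. There are at most $a'^2$ choices for the old colors, which are now missing from $N(v)$. So the total weight into $\eta'$ is at most $a'^3/(Q(a'-1)^2)\le4$.

Perform the move in two legal steps, first at $u$ and then at $w$. A given first step occurs in at most $\Delta$ moves. A given second step determines $u$, the unique neighbor of $v$ colored $d$, and so occurs in at most $Q$ moves. Thus the expected sum of $(X(\eta)-X(\eta'))^2$ over the moves is at most $4Q\cM(X)$, and
\begin{equation}\label{eq:type2}
\wt{P_v/(Qa_v^2)}\le8\wt{1}+8\cM(X)/g^2 .
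\end{equation}

\emph{A pointwise recurrence.} We claim that in every coloring,
\begin{equation}\label{eq:rec}
y_v\le\gamma^{-2}\Big(1+\frac{R_v}{a_v}+\frac{P_v}{Qa_v^2}\Big)+\frac{1-\gamma}{Q}\sum_{u\in N(v)}y_u .
\end{equation}
This is clear if $a_v>\gamma Q$ or $R_v>\gamma^2Q$, so assume neither holds. As $\deg v\ge Q-a_v$, there are at least $(1-3\gamma)Q$ single neighbors. Call a single neighbor \emph{good} if $\ell_u\le\gamma a_u$. At least $(1-4\gamma)Q$ neighbors are good. Since $a_u\ge1/\gamma$, each good neighbor satisfies
\[
a_v\ge|A_u\cap A_v|=a_u-\ell_u-1\ge(1-2\gamma)a_u ,
\]
and in particular $y_u\ge(1-2\gamma)y_v$.

Suppose first that at least $\theta Q$ good neighbors have $a_u\le(1-\theta)a_v$. Each of them has $y_u\ge(1+\theta)y_v$, so
\[
\frac1Q\sum_{u\in N(v)}y_u\ge(1-6\gamma+\theta^2)y_v=(1+4\gamma)y_v\ge\frac{y_v}{1-\gamma},
\]
and \eqref{eq:rec} holds.

Otherwise, at least $(1-2\theta)Q$ good neighbors have
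\[
|A_u\cap A_v|\ge(1-2\gamma)(1-\theta)a_v\ge\tfrac34a_v .
\]
Any two of them share at least $a_v/2$ colors of $A_v$. By sparsity and $\Delta\le Q$, the number of non-adjacent pairs among them is at least
\[
\tfrac12\big((1-4\theta)Q^2-Q\big)-\tfrac12(1-\varepsilon)Q^2\ge\tfrac14\varepsilon Q^2 .
\]
Hence $P_v\ge\varepsilon Q^2a_v/8$, that is, $y_v\le(8/\varepsilon)P_v/(Qa_v^2)$. This again gives \eqref{eq:rec}.

\smallskip
\emph{Conclusion.} Let $Y=\max_v\wt{y_v}$. By \eqref{eq:type1}--\eqref{eq:rec} and $\deg v\le Q$,
\[
Y\le\gamma^{-2}\big(17\wt{1}+10\cM(X)/g^2\big)+(1-\gamma)Y .
\]
So $Y\le\Lambda(\wt{1}+\cM(X)/g^2)$. Finally, apply $a_v\ge2\lambda-\lambda^2/a_v$ with $\lambda=Q/\Lambda$.
\end{proof}

\subsection{Fluctuations of the boundary}\label{sec:fluct}

\begin{lemma}\label{lem:fluct}
Suppose $G$ is $\varepsilon$-sparse and $s\ge2+1/\gamma$. Fix $\alpha$, $U$, and a tree component $T$ of $G[U]$ with $k\ge p^2$ vertices. For every real function $X$ of the environment,
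\[
\E\big[X^2\Psi(T)\big]\ \ge\ \frac{p}{1408\Lambda}\,\E X^2-\frac{4p}{s^2}\,\cM_U(X).
\]
\end{lemma}

\begin{proof}
For $u\notin U$, let $n_u$ be the number of neighbors of $u$ in $T$. Then $N=\sum_un_u=\sum_cD_c$ does not depend on $\eta$, and $N\le Qk$ by \eqref{eq:deg}.

Suppose $N<Qk/2$. Then $\avg_c|Z_c|\ge k/2-4$. Since $\psi_k(z)\ge|z|-k/(4p)$, we get $\Psi\ge k/4\ge p$ pointwise, and we are done. So assume $N\ge Qk/2$.

Fix distinct colors $c,d\notin\alpha$. Let $W$ be the set of isolated vertices of the subgraph induced by these two colors, and put
\[
w=\sum_{u\in W}n_u,\qquad\bar w=\min\{w,4k\}.
\]
Condition on $\eta^{-1}(\{c,d\})$ and on all colors outside $W$, and write $\E'$ and $\Var'$ for conditional moments. The colors on $W$ are independent and uniform in $\{c,d\}$. Thus $Z_c=z_0+\frac12\sum_{u\in W}n_u\zeta_u$, with $z_0$ constant and independent uniform signs $\zeta_u$.

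We have $\sum_{u\in W}n_u^2\ge w$. By the Paley--Zygmund inequality and symmetry, the event $B=\{|Z_c|\ge\sqrt w/4\}$ has conditional probability at least $3/32$. On $B$, using $k\ge p^2$,
\[
\psi_k(Z_c)\ge\min\Big\{\frac{p\bar w}{16k},\frac{\sqrt{\bar w}}4\Big\}=\frac{p\bar w}{16k}.
\]
From $X^2\ge\frac12(\E'X)^2-(X-\E'X)^2$ we get $\E'[X^2\one_B]\ge\frac1{22}\E'X^2-2\Var'X$. As $\bar w\le4k$,
\begin{equation}\label{eq:pair}
\E'\big[X^2\psi_k(Z_c)\big]\ge\frac{p\bar w}{352k}\,\E'X^2-\frac p2\Var'X .
\end{equation}

We now take expectations and average over ordered pairs $(c,d)$. A vertex $u$ lies in $W$ for the pair $\{\eta_u,d\}$ exactly when $d$ is available at $u$. This has two consequences, in which $a_u\ge2$ counts available colors in the environment. First, the Poincar\'e inequality on the cube gives
\[
\avg_{c,d}\E\Var'X\le\frac{\cM_U(X)}{4\binom Q2}\le\frac{\cM_U(X)}{Q^2}.
\]
Second,
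\[
\avg_{c,d}w=\binom Q2^{-1}\sum_un_u(a_u-1)\ge\frac1{Q^2}\sum_un_ua_u .
\]
To remove the truncation, note that $w\le D_c+D_d$ and $(D_c-2k)_+\le\psi_k(Z_c)$. Hence $\avg\bar w\ge\avg w-2\Psi$. Since $2p/(352k)\le1$, \eqref{eq:pair} yields
\[
2\,\E[X^2\Psi]\ge\frac p{352kQ^2}\sum_un_u\,\E[X^2a_u]-\frac{p}{2Q^2}\,\cM_U(X).
\]
Apply Lemma~\ref{lem:avail} to $F=G-U$, with $g=s-2$. Using $Qk/2\le N\le Qk$ and $g\le Q$, we obtain
\[
2\,\E[X^2\Psi]\ge\frac{p}{704\Lambda}\,\E X^2-\frac{p}{g^2}\,\cM_U(X).
\]
The lemma follows because $g\ge s/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

If $s<2+1/\gamma$, then $\Delta\le s\kappa\le(2+1/\gamma)\kappa$, and Theorem~\ref{thm:miz}(c) gives the result. So assume $s\ge2+1/\gamma$. Take
\[
p=\lceil840\cdot1408\,\Lambda\rceil=O(\varepsilon^{-6}).
\]
Below, $C_p$ denotes constants that depend only on $p$.

The weights $\omega(T)$ do not depend on the environment. So for each $\alpha$, $U$, $S$, and each $T\in S$ with $|T|\ge p^2$, we may apply Lemma~\ref{lem:fluct} to $X=\hat f_\alpha(S)$, multiply by $\omega(T)$, and sum. By \eqref{eq:upper} and \eqref{eq:env}, the errors total at most
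\[
\binom q2\cdot\frac{t_0^p}p\cdot\frac{4p}{s^2}\cdot2q\,\cE\le4t_0^p\kappa^2\,q\,\cE .
\]
Therefore
\[
\br{\sum_{T\in S}\omega(T)\Psi(T)}\ge840\,\br{\sum_{T\in S,\ |T|\ge p^2}\omega(T)}-4t_0^p\kappa^2\,q\,\cE .
\]
Comparing this with Proposition~\ref{prop:marks} gives
\begin{equation}\label{eq:absorb}
\br{\sum_{T\in S}\omega(T)}\le2\,\br{\sum_{T\in S,\ |T|<p^2}\omega(T)}+\br{\sum_{T\in S}\omega^+(T)}+t_0^p\kappa^2\,q\,\cE .
\end{equation}

We bound the first two terms on the right by \eqref{eq:I}, \eqref{eq:upper} and Lemma~\ref{lem:paths}. The first is at most
\[
t_0^p\,I_{p^2}\le C_p\,t_0^p\,\kappa^{1+2\log_2p}\,q\,\cE .
\]
The second is at most
\[
2^pp!\sum_{j\ge1}(640\kappa)^{-j}I_j\le2^pp!\,q\,\cE .
\]
Since $t_0^p\le C_p\kappa$, the right side of \eqref{eq:absorb} is at most $C_p\kappa^pq\,\cE$. Now \eqref{eq:lower} gives
\[
\big\langle\one[k(S)\le8\kappa]\big\rangle\le C_p\,\kappa^{2p+2}\,q\,\cE .
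\]
By Lemma~\ref{lem:small}, $\Var f\le C_p\kappa^{2p+4}\cE(f)$. As $f$ was arbitrary and $1/\kappa=1-\Delta/q$, the theorem follows. \qed

\section{Applications}

\subsection{Proof of Theorem~\ref{thm:all}}

By \eqref{eq:I}, $\langle\one[k(S)\le8\kappa]\rangle\le I_{8\kappa}/4$. Lemmas~\ref{lem:small} and~\ref{lem:paths} hold for every graph, and they give
\[
\Var f\le\frac{4\kappa^2}{q}\,I_{8\kappa}\le4\kappa^2(1280\kappa^3)^{4+\log_2\kappa}\,\cE(f). \tag*{\qed}
\]

\subsection{Proof of Corollary~\ref{cor:tight}}

In a $K_r$-free graph every neighborhood is $K_{r-1}$-free. By Tur\'an's theorem the graph is $1/(r-2)$-sparse, so Theorem~\ref{thm:main} gives $\trel\le Cn\kappa^C$. The mixing bounds follow from \eqref{eq:mix}, with $M\le q^n$ for a fixed initial coloring.

For the lower bound, \cite[Theorem~1.4]{Miz} provides, for all $q\ge\Delta+2$ and $n\ge2\lceil4q^3/(q-\Delta)^2\rceil$, a bipartite graph on $n$ vertices of maximum degree at most $\Delta$ with $\trel\ge cn\kappa$, where $c>0$ is absolute. Such a graph is $K_r$-free. \qed

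\appendix
\section{Proof of Lemma~\ref{lem:paths}}\label{app:paths}

For $1\le j<2$ we have $I_j=\cM(f)\le2q\,\cE$. Let $j\ge2$. For each tree $T$ with $2\le|T|\le j$, fix a vertex $z$ such that the components $T_1,\dots,T_d$ of $T-z$ have at most $j/2$ vertices each. List the components according to a fixed order on the subsets of $V$.

Choose $c$ uniformly from $A_z\setminus\{\sigma_z\}$. Then $c\notin\alpha$, because the other color of $\alpha$ appears on a neighbor of $z$. Move from $\sigma$ to $\sigma^T$ as follows: recolor $z$ with $c$, flip $T_1,\dots,T_d$ in turn, and give $z$ its color in $\sigma^T$. Every intermediate coloring is proper, and each $T_i$ is a tree component when it is flipped. There are at most $j+1$ steps. So $(f(\sigma^T)-f(\sigma))^2$ is at most $j+1$ times the sum of the squared increments along the path, averaged over $c$. Each $c$ has weight $1/(a_z-1)\le2/a_z\le2/s$.

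A first step determines $\sigma$, $z$ and $c$. There remain at most $q$ choices for $\alpha$, and $\alpha$ determines $T$. So the first steps contribute at most $4q\,\cE$ in total. The same holds for the last steps, since $a_z$ is the same in $\sigma$ and $\sigma^T$.

Consider a middle step, which flips a tree $T_i$ of the pair $\alpha$ in a coloring $\tau$. There are at most $\Delta j/2$ choices for $z$, as it is adjacent to $T_i$. Given $z$, we have $c=\tau_z$, and $T_1,\dots,T_d$ are the components of $G[\tau^{-1}(\alpha)]$ adjacent to $z$. Undoing the earlier flips recovers $\sigma$ off $z$, and $\sigma_z$ is the color of $\alpha$ missing from its neighbors. So this step has total weight at most $\Delta j/s\le\kappa j$. Altogether,
\[
I_j\le2q\,\cE+(j+1)\big(8q\,\cE+\kappa j\,I_{j/2}\big).
\]
By induction, $I_{j/2}\le(20\kappa j^2)^{\log_2j}q\,\cE$. Since $2+(j+1)(8+\kappa j)\le20\kappa j^2$, the first bound follows. The second follows from the first, because $1+\log_2j\le j$ and $j^{2(1+\log_2j)}\le16^j$ for integers $j\ge1$. \qed

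\end{document}
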